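# Conservation of Quasienergy and Escape of the State in the Adiabatic Limit of Floquet Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hone, Ketzmerick and Kohn argued that a periodically driven particle in a box has no adiabatic limit, but that its quasienergy is conserved when the drive is turned on infinitely slowly. We prove this conservation law in a stronger form. The slow propagator intertwines the initial and final Floquet operators in operator norm, for ramps of any shape and size, if and only if no quasienergy is a nonconstant analytic function of the amplitude on any interval. We show that this condition holds for every smooth static potential, every irrational frequency, and almost every spatial profile of a monochromatic drive. For almost all parameters the state then tends weakly to zero, so its energy diverges while its quasienergy stays fixed. The proof requires no labelling of Floquet states, no Diophantine condition and no estimate of individual gaps.

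## I. Introduction

A quantum system driven with period $T=2\pi/\omega$ is described by its Floquet states and their quasienergies, defined modulo $\omega$. In a finite basis the quasienergies lie on analytic curves as functions of the amplitude $\lambda$, and a slowly ramped system follows these curves.

For a particle in a box the full spectrum is usually dense, and enlarging the basis keeps adding avoided crossings. Hone, Ketzmerick and Kohn (HKK) [1] concluded that the wave function has no adiabatic limit. They also proposed that in this limit the quasienergy does not change at all (their Proposition IV). Their support was a model of straight quasienergy lines, and they noted that the lack of a continuous labelling stands in the way of a proof.

Related rigorous work treats other situations. Howland [2] excluded absolutely continuous quasienergy spectrum. Duclos, Šťovíček and Vittot [3] continued an eigenvalue over a set of amplitudes with density one at zero, for almost every $\omega$. Adiabatic theorems without a gap assume a smooth eigenprojection [4], ineffective resonances [5], or an isospectral family [6]. For disordered systems there is a local adiabatic theorem, together with results on hybridization [7]. Floquet adiabatic perturbation theory is reviewed in [8]. To our knowledge, the conservation law of HKK has not been proved.

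We establish three results.

1. Quasienergy is conserved for every ramp, uniformly over all states, exactly when there is no nonconstant analytic quasienergy branch (Theorem I).
2. For every smooth static potential and every irrational frequency, almost every drive profile has no such branch (Theorem II). This proves Proposition IV of HKK for those profiles, at every amplitude.
3. For every irrational frequency and almost all values of the other parameters, the adiabatically prepared state leaves every finite basis completely (Theorem III).

The main idea is to look along tilted lines in the $\lambda$–$\epsilon$ plane. A dense spectrum has no gaps, but near any point only finitely many levels are steeper than a given slope $\kappa>0$. An avoided crossing lets a line of slope $\kappa$ pass without meeting a steeper level, and probability cannot cross such a line upward. We show that these lines are dense unless an analytic branch exists.

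The special role of the steepest level is familiar from multistate Landau–Zener theory [9]. Our tools are Mourre's positive commutator method [10] and a local version of Pontryagin's invariant subspace theorem [11].

Section II sets up the problem and Section III constructs the barriers. Sections IV, V and VI contain the three theorems, and Section VII states their limits. One lemma is proved in the Appendix.

## II. Floquet Theory in the Complete Basis

We take $\hbar=2m=1$ and the box $[0,\pi]$ with Dirichlet conditions:
$$
H(t)=H_0+\lambda V(x)\cos(\omega t+\theta),\qquad H_0=-\partial_x^2+U(x).\tag{2.1}
$$
Here $U$ and $V$ are real and smooth on $[0,\pi]$. Let $F(\lambda,\theta)$ be the propagator from time $0$ to $T$. Subtracting the mean of $V$ changes solutions only by a phase and does not change $F$, so we assume $\int V\,dx=0$.

With $\bar U$ the mean of $U$, the eigenvalues and eigenfunctions of $H_0$ satisfy [12]
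$$
E_j=j^2+\bar U+o(1),\qquad \varphi_j(x)=\sqrt{2/\pi}\,\sin jx+O(1/j),\tag{2.2}
$$
uniformly in $x$. For irrational $\omega$, Weyl's equidistribution theorem shows that every real number is a limit of numbers $E_j+n_j\omega$ along a sequence $j\to\infty$.

We use the extended space [13] $\mathcal K=L^2(dx\,d\theta/2\pi)$, with $\theta$ on the circle. Write $c=\cos\theta$ and
$$
K_0=-i\omega\partial_\theta+H_0,\qquad K(\lambda)=K_0+\lambda Vc .
$$
The domain $\mathcal D$ of $K_0$ carries the graph norm. The eigenvalues of $K(\lambda)$ are the quasienergies, and $e^{-iTK(\lambda)}$ is multiplication by $F(\lambda,\theta)$. Conjugation by $e^{i\theta}$ shifts $K(\lambda)$ by $\omega$.

The growth of the level spacings enters through the following fact, in the spirit of [2].

**Lemma 1.** Let $A=A_0(x)+A_1(x)c$, with $A_0,A_1$ real, smooth and of mean zero. Then $(K_0+i)^{-1}A(K_0-i)^{-1}$ is compact. Hence $\langle\psi_n,A\psi_n\rangle\to\langle\psi,A\psi\rangle$ whenever $\psi_n\rightharpoonup\psi$ in $\mathcal D$.

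*Proof.* It suffices to treat the compression of $A$ to a spectral subspace $|K_0|\le\Lambda$. In its basis $\varphi_je^{in\theta}$, each $j$ occurs a bounded number of times. Since $A$ changes $n$ by at most one, it connects $j$ with $j'$ only if $|E_j-E_{j'}|\le2\Lambda+\omega$. For large $j$ this forces $j'=j$. The resulting blocks tend to zero because $\langle\varphi_j,A_i\varphi_j\rangle\to0$. ∎

We shall consider families $K(\mu)=K_*+\mu A$ in which $K_*-K_0$ and $A$ are as in Lemma 1. The main example is $\mu=\lambda$, $A=Vc$.

The **slope** of an eigenvector $u$ is $\langle u,Au\rangle/\|u\|^2$. A **regular branch** is a nonconstant real-analytic function $\epsilon(\mu)$ on an interval that is an eigenvalue of $K(\mu)$ for a non-null set of $\mu$. Lemma 3 will show that it is then an eigenvalue throughout a subinterval.

## III. Avoided Crossings as Barriers

A **barrier** is a closed segment of slope $\kappa>0$ in the $\mu$–$\epsilon$ plane, at no point of which $K(\mu)-\epsilon$ has a null vector of slope $\ge\kappa$. This section uses only self-adjointness and the conclusion of Lemma 1, so it applies equally to $-K(\mu)$.

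### A. Local estimates

Fix a real point $(\mu_0,\epsilon_0)$. Put $L=K(\mu_0)-\epsilon_0$, and let $P_0$ project onto $\ker L$. The operator $P_0AP_0$ is compact. Choose $\kappa>0$ that is not one of its eigenvalues, and let $P$ be its spectral projection for $(\kappa,\infty)$. The rank $m$ of $P$ is finite. Set
$$
Q=1-P,\qquad B=A-\kappa,\qquad B_t=B-t(PBQ+QBP)\quad(0\le t\le1),
$$
$$
L(z,w)=L+zB-w=K(\mu_0+z)-(\epsilon_0+w+\kappa z).\tag{3.1}
$$
Real values of $w$ label the lines of slope $\kappa$, and $z$ runs along them.

**Lemma 2.** There are $r_0,\beta\in(0,1)$ with the following properties. Call $\psi$ *almost null* if $\|L\psi\|\le r_0\|\psi\|$.

(a) If $\psi$ is almost null and $P\psi=0$, then $\langle\psi,B\psi\rangle\le-\beta\|\psi\|^2$.

(b) If $\psi$ is almost null and $\langle\psi,B_t\psi\rangle\ge0$, then $\|P\psi\|$ and $\|PB_t\psi\|$ are both at least $\beta\|\psi\|$.

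(c) For small $z,w$ with $\operatorname{Im}z\ge0$ and $\beta\operatorname{Im}z+\operatorname{Im}w>0$, the operator $QL(z,w)Q$ is invertible on $\operatorname{Ran}Q$. Its inverse has norm at most $(\beta\operatorname{Im}z+\operatorname{Im}w)^{-1}$.

*Proof.* Suppose (a) or (b) fails for all $r_0,\beta$. Then there are unit vectors $\psi_n$ with $L\psi_n\to0$ and $\liminf\langle\psi_n,B_{t_n}\psi_n\rangle\ge0$, such that $P\psi_n\to0$ or $PB_{t_n}\psi_n\to0$. Let $u\in\ker L$ be a weak limit point.

The finite-rank operator $PBQ$ vanishes on $\ker L$, and $PBP$ is invertible on $\operatorname{Ran}P$. Hence $Pu=0$, and Lemma 1 gives $\langle u,Au\rangle\ge\kappa$. Since $\|u\|\le1$, the vector $u$ has slope $\ge\kappa$. This contradicts the definition of $P$.

For (c), take a unit vector $\psi\in\mathcal D\cap\operatorname{Ran}Q$. Either $\|QL(z,w)\psi\|\ge r_0/2$, or $\psi$ is almost null. In the second case (a) gives
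$$-\operatorname{Im}\langle\psi,L(z,w)\psi\rangle\ge\beta\operatorname{Im}z+\operatorname{Im}w.$$
The adjoint obeys the same lower bound in norm. ∎

### B. Density of barriers

**Proposition I (Barriers).** Suppose $K(\mu)$ has no regular branch. For every $(\mu_0,\epsilon_0,\kappa)$ as above there are $r,\rho>0$ such that
$$\{(\mu_0+z,\ \epsilon_0+w+\kappa z):-r\le z\le r\}$$
is a barrier for a dense set of $w\in(-\rho,\rho)$.

*Proof.* Take $r$ small and then $\rho\ll r$, and let $|w|<\rho$ throughout. For $m=0$ the claim follows from (a), so assume $m\ge1$. Let $\Omega=\{|z|<r,\ \operatorname{Im}z>0\}$.

*Step 1: the steep levels for $\operatorname{Im}w>0$.* Suppose $(L+zB_t-w)u=0$ with $u\neq0$ and $z\in\bar\Omega$, where $\operatorname{Im}w\ge0$ and $z,w$ are not both real. Then
$$\operatorname{Im}z\,\langle u,B_tu\rangle=\operatorname{Im}w\,\|u\|^2,\qquad zPB_tu=wPu .$$
By (b), these identities imply
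$$\operatorname{Im}z>0,\qquad |z|\le\rho/\beta<r/2.\tag{3.2}$$

Now let $\operatorname{Im}w>0$. By (c), $L+zB_t-w$ is Fredholm of index zero on $\bar\Omega$. By (3.2) it is invertible on $\partial\Omega$. The Riesz projection of this pencil [14],
$$\frac1{2\pi i}\oint_{\partial\Omega}(L+zB_t-w)^{-1}B_t\,dz,$$
has a finite-dimensional range $\mathcal L_t$. This range carries an operator $Z_t$ with spectrum in $\Omega$ such that
$$(L-w)\psi+B_tZ_t\psi=0\qquad(\psi\in\mathcal L_t).\tag{3.3}$$

The form $B_t$ is positive on $\mathcal L_t$. Indeed, $\psi(y)=e^{iyZ_t}\psi$ decays as $y\to\infty$, and (3.3) gives
$$\frac d{dy}\langle\psi(y),B_t\psi(y)\rangle=-2\operatorname{Im}w\,\|\psi(y)\|^2 .$$

If $\|Z_t\|\le r$, every vector in $\mathcal L_t$ is almost null. Applying $P$ to (3.3) and using (b) then improves the bound to $\|Z_t\|\le\rho/\beta$. At $t=1$ the pencil is decoupled, $\mathcal L_1=\operatorname{Ran}P$, and the improved bound holds. By continuity in $t$, it holds at $t=0$, and $\dim\mathcal L_0=m$.

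By (b), $P$ maps $\mathcal L_0$ bijectively onto $\operatorname{Ran}P$. Call its inverse $\Gamma(w)$, and put $Z(w)=PZ_0\Gamma(w)$. These functions are analytic in $w$ and satisfy
$$
(L-w)\Gamma+B\Gamma Z=0,\quad P\Gamma=1,\quad \Gamma^*B\Gamma\ge0,\quad \|\Gamma\|\le\beta^{-1},\quad\|Z\|\le\rho\beta^{-2}.\tag{3.4}
$$

*Step 2: a criterion for real $w$.* Let $(\Gamma,Z)$ now denote any weak limit point as the real value $w$ is approached from above. By Lemma 1 it still satisfies (3.4). All vectors in $\operatorname{Ran}\Gamma$ are almost null. We claim that the segment labelled by $w$ is a barrier if $Z$ has no real eigenvalue.

Suppose $L(z,w)u=0$ with $z\in[-r,r]$ and $\langle u,Bu\rangle\ge0$. Since $L(z,w)\Gamma=B\Gamma(z-Z)$ and $z-Z$ is invertible, we have $\Gamma^*Bu=0$. Thus $\psi=u-\Gamma Pu$ satisfies $P\psi=0$ and $\langle\psi,B\psi\rangle\ge0$. Moreover,
$$L(z,w)\psi=-B\chi,\qquad \chi=\Gamma(z-Z)Pu .$$
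Applying $P$ gives $zPB\psi=-PB\chi$, so (b) yields $\|\chi\|\le r\|B\|\|\psi\|/\beta$. For small $r$, therefore, $\psi$ is almost null, and (a) forces $\psi=0$. Then $\chi=0$, so $Pu=0$ and $u=0$. This proves the claim.

*Step 3: an interval without barriers produces a regular branch.* Let $d(z,w)$ be the determinant of the Schur complement of $QL(z,w)Q$ in $L(z,w)$. By (c), for $z\in\Omega$ it is analytic across real $w$. For $\operatorname{Im}w>0$ its zeros in $\Omega$ are the eigenvalues of $Z(w)$, with multiplicity [14].

For real $w$, let $n(w)$ count its zeros in $\Omega$. By (3.2) and Hurwitz's theorem, these zeros are exactly the nonreal eigenvalues of any limit point $Z$. By Step 2, $n(w)=m$ implies a barrier.

Suppose an open interval contains no barrier. Choose $w_0$ in it at which $n(w)$ takes its maximum $n<m$. The $n$ zeros persist near $w_0$, away from the real axis. By maximality there are no other zeros for nearby real $w$.

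Consequently, in a small upper half-disc about $w_0$, the remaining $m-n$ eigenvalues of $Z(w)$ form a separate group. They approach the real axis as $w$ does. Their power sums therefore extend across the real axis by Schwarz reflection.

Away from a discrete set these eigenvalues are then locally analytic. Take one of them, $\zeta(w)$, near a real point. It is real for real $w$, and $\operatorname{Im}\zeta>0$ for $\operatorname{Im}w>0$, so $\zeta'>0$. By (3.4), $L(\zeta(w),w)$ has a null vector for each such real $w$. The curve
$$\mu=\mu_0+\zeta(w),\qquad\epsilon=\epsilon_0+w+\kappa\zeta(w)$$
is a regular branch with derivative greater than $\kappa$, contrary to hypothesis. ∎

### C. Structure of a regular branch

The following lemma is proved in the Appendix.

**Lemma 3.** Let $\epsilon(\mu)$ be a regular branch and put $\hat K(\mu)=K(\mu)-\epsilon(\mu)$. There are a disc $D$ centred on the real axis, an orthogonal projection $P$ of finite positive rank, and a bounded analytic map $\Gamma(\mu):\operatorname{Ran}P\to\mathcal D$ on $D$ such that
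$$
\hat K\Gamma=0,\qquad P\Gamma=1,\qquad |\operatorname{Im}\mu|\,\|\psi\|\le C\|\hat K(\mu)\psi\|\quad\text{if }P\psi=0.\tag{3.5}
$$
Moreover $\operatorname{Ran}\Gamma(\mu)=\ker\hat K(\mu)$ for all but countably many real $\mu\in D$. At the centre, $\operatorname{Ran}\Gamma=\operatorname{Ran}P$.

## IV. Conservation of Quasienergy

A **ramp** is a real $C^1$ function $\lambda(\tau)$ on $\mathbb R$ with $\int|\lambda'|<\infty$. It need not be small or monotone. Let $S(t,t')$ be the propagator of (2.1) with amplitude $\lambda(st)$, and let $F_t=F(\lambda(st),\omega t+\theta)$ be the instantaneous Floquet operator. Define
$$
\Delta_s=\sup_{t,t',\theta}\big\|F_tS(t,t')-S(t,t')F_{t'}\big\|.\tag{4.1}
$$

**Theorem I (Conservation).** Let $U,V$ and $\omega>0$ be arbitrary. Then $\Delta_s\to0$ as $s\to0$ for every ramp if and only if $K(\lambda)$ has no regular branch.

That is, without regular branches the whole quasienergy distribution of every state is frozen.

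For the switching $\lambda e^{st}$, $t\le0$, let $\psi_k^s$ be the solution asymptotic to $e^{-iE_kt}\varphi_k$ as $t\to-\infty$. Since $F_{t'}\to e^{-iTH_0}$ in norm as $t'\to-\infty$,
$$\|(F_t-e^{-iE_kT})\psi_k^s(t)\|\le\Delta_s.\tag{4.2}$$
Duhamel's formula gives $\psi_k^s(t+T)=F_t\psi_k^s(t)+O(s)$. Hence
$$
\sup_k\ \sup_{t\le0}\ \|\psi_k^s(t+T)-e^{-iE_kT}\psi_k^s(t)\|\le\Delta_s+O(s).\tag{4.3}
$$
The vanishing of the left side as $s\to0$ is Proposition IV of HKK.

### A. Reduction to a monotone ramp

Let $\mathcal S(t,t')$ be the propagator of $K(\lambda(st))$ on $\mathcal K$. It acts by
$$(\mathcal S\Psi)(\omega t+\theta)=S(t,t')\Psi(\omega t'+\theta).$$
The operators in (4.1) are norm continuous in $\theta$. Hence $\Delta_s$ is the supremum of
$$
d_s(\tau,\tau')=\big\|e^{-iTK(\lambda(\tau))}\mathcal S-\mathcal S\,e^{-iTK(\lambda(\tau'))}\big\|,\qquad \mathcal S=\mathcal S(\tau/s,\tau'/s).
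$$
This quantity obeys the triangle inequality and is at most $T\|V\|_\infty\big|\int_{\tau'}^\tau|\lambda'|\big|$.

All but an arbitrarily small part of $\int|\lambda'|$ is carried by finitely many compact intervals on which $\lambda'\ne0$. Each can be taken to have arbitrarily small variation. It therefore suffices to prove $d_s(\tau_2,\tau_1)\to0$ for one such interval $[\tau_1,\tau_2]$. Changing the signs of $\lambda$ and $V$ if necessary, we assume $\lambda'>0$. Write $A=Vc$ and $\lambda_i=\lambda(\tau_i)$.

### B. Time averaging

For norm-continuous families of bounded operators $N(\lambda),N'(\lambda)$, write $N\approx N'$ if
$$s\int_{\tau_1/s}^{\tau_2/s}\lambda'(st)\,\langle\Psi(t),(N-N')\Psi(t)\rangle\,dt\to0$$
uniformly over normalized solutions $\Psi$. We use the same notation on subintervals. For fixed $\xi$, Duhamel's formula gives
$$\Psi(t+\xi)=e^{-i\xi K(\lambda(st))}\Psi(t)+O(s).\tag{4.4}$$
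Shifting the integration variable shows that
$$e^{i\xi K}Ne^{-i\xi K}\approx N.\tag{4.5}$$
By dominated convergence, (4.5) may be integrated over $\xi$ against any finite measure. In particular,
$$\partial_\lambda e^{i\xi K}=i\int_0^\xi e^{iyK}\big(Ae^{i\xi K}\big)e^{-iyK}dy\approx i\xi Ae^{i\xi K}.$$
For smooth functions $g(\lambda,\epsilon)$ and $h(\lambda,\epsilon)$ of period $\omega$ in $\epsilon$, evaluated at $\epsilon=K(\lambda)$, Fourier expansion now gives
$$gN\approx Ng,\qquad \frac{d}{d\lambda}h(\lambda,K(\lambda))\approx\partial_\lambda h+A\,\partial_\epsilon h.\tag{4.6}$$

### C. No flux through a barrier

Assume there is no regular branch. Fix a short interval $I$ of quasienergies and a small $\eta>0$.

Apply Proposition I at each point of $[\lambda_1,\lambda_2]\times[0,\omega]$, with $\kappa<\eta/[2(\lambda_2-\lambda_1)]$. Compactness and periodicity give a length $\ell>0$ with the following property. Arbitrarily close above any point with $\lambda\in[\lambda_1,\lambda_2]$, there starts a barrier of horizontal length $\ell$ whose slope obeys this bound.

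Finitely many barriers therefore form a chain $e_+(\lambda)$ over $[\lambda_1,\lambda_2]$. We choose it to begin strictly above $I$, to jump strictly upward at its junctions, and to end less than $\eta$ above $I$. Applying the same construction to $-K$ gives a descending chain $e_-(\lambda)$ below $I$. Denote the piecewise constant slopes by $\kappa_+$ and $-\kappa_-$.

There is $\delta\in(0,\omega/4)$ such that
$$
\pm A-\kappa_\pm\le0\quad\text{as a form on the spectral subspace }|K(\lambda)-e_\pm(\lambda)|\le\delta.\tag{4.7}
$$
Otherwise a weak limit and Lemma 1 would produce a forbidden eigenvector on one of the barriers.

Let $h$ have period $\omega$ in $\epsilon$, vanish on $[e_-+\delta,e_+-\delta]$, and equal one outside $[e_--\delta,e_++\delta]$ modulo $\omega$. Across the two strips give it fixed smooth profiles, with $\partial_\epsilon h=\pm g_\pm^2$ and $g_\pm$ smooth. For small $\delta$, the function $h$ initially vanishes on $I$ and does not increase at any junction. Between junctions, (4.6) yields
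$$\frac{d}{d\lambda}h(\lambda,K(\lambda))\approx\sum_\pm g_\pm(\pm A-\kappa_\pm)g_\pm.\tag{4.8}$$

Average the right side using (4.5), with a probability density whose Fourier transform is supported in $[-\omega/2,\omega/2]$. A Fejér kernel will do. The average removes all terms connecting different translates of a strip, and the remaining terms are nonpositive by (4.7).

Thus $\langle\Psi,h\Psi\rangle$ increases by at most $o(1)$, uniformly in $\Psi$. If $I'$ is the set of points at distance greater than $2\eta$ from $I+\omega\mathbb Z$, we obtain
$$\big\|1_{I'}(K(\lambda_2))\,\mathcal S\,1_{I+\omega\mathbb Z}(K(\lambda_1))\big\|\to0.\tag{4.9}$$

Divide the quasienergy circle into $n$ equal arcs. By (4.9), the blocks of $\mathcal S$ between non-neighbouring arcs tend to zero. Replacing $e^{-iT\epsilon}$ by a constant on each arc costs $O(1/n)$. Each of the three remaining block diagonals contributes $O(1/n)$ to $d_s$. Since $n$ is arbitrary, $d_s\to0$.

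### D. The converse

This is the gapless adiabatic theorem [4], and we include the short argument. Given a regular branch, take a monotone ramp inside the disc of Lemma 3 such that $e^{-iT\epsilon(\lambda_1)}\ne e^{-iT\epsilon(\lambda_2)}$.

Parallel transport gives a smooth unit vector $u(\lambda)\in\operatorname{Ran}\Gamma$ with $u'\perp\operatorname{Ran}\Gamma$. Start at $u(\lambda_1)$ and put $\tilde\Psi=e^{i\int\epsilon\,dt}\Psi$. The change in $\langle u,\tilde\Psi\rangle$ is
$$s\int\lambda'\langle u',\tilde\Psi\rangle\,dt.$$
By (4.4), we may replace $u'$ here by $\Xi^{-1}\int_0^\Xi e^{i\xi\hat K}u'\,d\xi$, with error $o(1)$ for fixed $\Xi$. As $\Xi\to\infty$, this average tends to zero for almost every $\lambda$, by the mean ergodic theorem and Lemma 3. Dominated convergence shows that the state follows $u$ up to a phase. Hence $\liminf\Delta_s>0$, which completes the proof of Theorem I. ∎

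## V. Absence of Regular Branches

Let $X$ be a separable Banach space of real smooth functions of mean zero. We assume that it is continuously and densely embedded in the real continuous functions of mean zero. For example, $X$ may consist of such functions that are analytic in a fixed disc containing $[0,\pi]$ and continuous on its closure.

We treat two families together:
$$K(\mu)=K_0+\mu Vc,\qquad\text{or}\qquad K(\mu)=K_0+\mu Y+\lambda Vc.\tag{5.1}$$
In the second, which is needed in Section VI, $\lambda\ne0$ is fixed and $Y(x)$ is real, smooth and of mean zero. In either case $b(\mu)$ denotes the coefficient of $Vc$.

**Theorem II (No regular branches).** Fix any smooth $U$ and any irrational $\omega$. For either family (5.1), the set of $V\in X$ for which a regular branch exists is meagre. It is also null for every nondegenerate Gaussian measure on $X$.

Outside one such exceptional set, therefore, $\Delta_s\to0$ for all ramps simultaneously. For these $V$, no nonconstant convergent power series in $\lambda$ can represent a quasienergy on a set of positive measure.

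The proof shows that a branch which survives perturbations of $V$ would decouple from the high levels. Rapidly oscillating perturbations then show that this is impossible.

### A. The exceptional set

Choose a disc $D$ with rational real centre and rational radius, an integer $m\ge1$, and a rational $\delta>0$. Choose also a scalar polynomial $\epsilon^\circ(\mu)$ and a polynomial $\Gamma^\circ(\mu):\mathbb C^m\to\mathcal K$, with coefficients in fixed countable dense sets.

Let $\mathcal B$ be the set of $V$ for which $(K(\mu)-\epsilon(\mu))\Gamma(\mu)=0$ has an analytic solution on $D$ that is uniformly within $\delta$ of $(\epsilon^\circ,\Gamma^\circ)$. Montel's theorem and weak compactness show that $\mathcal B$ is closed. There are countably many such sets.

Let $\{W_i\}$ be dense in $X$. Given a Gaussian measure, take these directions in its Cameron–Martin space. Declare $V$ exceptional if, for some $\mathcal B$ and $i$, it is an isolated point of $\mathcal B\cap(V+\mathbb RW_i)$.

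For fixed $\mathcal B$ and $i$, these points form a Borel subset of the nowhere dense set $\partial\mathcal B$. This subset meets every line parallel to $W_i$ in a countable set. The conditional measures on those lines are nondegenerate Gaussians [15], so the subset is null.

Suppose now that a nonexceptional $V$ has a regular branch, with $D,P,\Gamma$ as in Lemma 3. We derive a contradiction.

### B. An estimate on the real axis, and smoothness

Let $\Psi$ be analytic on $D$ with values in $\mathcal D$. For each compact $D'\subset D$ there is a compact $D''\subset D$ such that
$$\sup_{D'}\|\Psi\|\le C\sup_{D''}\big(\|\hat K\Psi\|+\|P\Psi\|\big).\tag{5.2}$$
To see this, apply (3.5) to $\Psi-\Gamma P\Psi$, multiply by $(\mu-\mu_0)^2-R^2$, and use the maximum principle. Here $\mu_0$ is the centre of $D$. On the circle $|\mu-\mu_0|=R$, this classical multiplier has modulus $2R|\operatorname{Im}\mu|$, which cancels the singularity.

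Write $P=\sum|e_i\rangle\langle e_i|$, and form $P'$ by replacing the bras with smooth approximations such that $\|P'\Gamma-1\|\le1/2$. Then (5.2) also holds with $P'$ in place of $P$.

Apply this version to difference quotients of $\Gamma$ in $\theta$. Their images under $\hat K$ are bounded because $c$ is smooth, and their images under $P'$ are bounded by the choice of $P'$. Hence $\partial_\theta\Gamma$ exists in $\mathcal K$ and is analytic in $\mu$. Induction gives all $\theta$-derivatives, and the equation $\hat K\Gamma=0$ then gives all $x$-derivatives. Thus $\Gamma$ is analytic with values in every Sobolev space. In particular, $\operatorname{Ran}P$ consists of smooth functions.

Fix a nonzero $e\in\operatorname{Ran}P$ and put $u=\Gamma e$. Shrink $D$ to a rational disc, compactly contained in the original one, on whose closure neither $b(\mu)$ nor $\nu(\mu)=\langle u(\bar\mu),u(\mu)\rangle$ vanishes. Estimate (5.2) holds on this disc too.

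Let $\mathcal M$ be the space of analytic functions $\Phi:D\to\mathcal K$ of the form
$$\Phi=\chi u-\hat K\Psi,\qquad P\Psi=0,\tag{5.3}$$
with $\Psi$ and the scalar $\chi$ analytic. Since $\hat K(\mu)^*=\hat K(\bar\mu)$, we have $\chi=\langle u(\bar\mu),\Phi\rangle/\nu$. By (5.2), $\chi$ and $\Psi$ are unique and depend continuously on $\Phi$ for locally uniform convergence.

The space $\mathcal M$ is closed under multiplication by scalar analytic functions. By Montel's theorem and the closedness of $\hat K$, it is also closed under locally bounded, pointwise weak limits.

### C. Solvability of perturbation theory

For a continuous complex function $W(x)$ of mean zero, consider the recursion
$$
u_0=u,\qquad \Phi_l=bWc\,u_{l-1}-\sum_{q=1}^{l-1}\epsilon_qu_{l-q},\qquad \Phi_l=\epsilon_lu-\hat Ku_l,\quad Pu_l=0.\tag{5.4}
$$
We claim that it can be solved to every order, that is, $\Phi_l\in\mathcal M$ for all $l\ge1$.

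First let $W=W_i$. Since $V$ is nonexceptional, we can let $\delta\to0$ in the definition of $\mathcal B$. We obtain $0\ne\eta_n\to0$ and analytic solutions $(\epsilon^n,\Gamma^n)$ for the profiles $V+\eta_nW$, converging uniformly on $D$ to $(\epsilon,\Gamma)$.

Put $u^n=\Gamma^n(P\Gamma^n)^{-1}e$, so that $Pu^n=e$. Suppose (5.4) has been solved below order $l$. With $\epsilon_0=\epsilon$, define
$$u_l^n=\eta_n^{-l}\Big(u^n-\sum_{q<l}\eta_n^qu_q\Big),\qquad \epsilon_l^n=\eta_n^{-l}\Big(\epsilon^n-\sum_{q<l}\eta_n^q\epsilon_q\Big).$$
Subtracting the lower-order equations gives
$$\hat Ku_l^n=\epsilon_l^nu^n-bWc\,u_{l-1}^n+\sum_{q=1}^{l-1}\epsilon_qu^n_{l-q},\qquad Pu_l^n=0 .$$
Assume inductively that $u_q^n\to u_q$ locally uniformly for $q<l$. Pairing with $u(\bar\mu)$ shows that $\epsilon_l^n$ converges. Then (5.2) shows that $u_l^n$ converges, and the limits solve (5.4).

For general $W$, use induction on $l$. Once the lower orders exist, $\Phi_l$ is a continuous homogeneous polynomial in $W$. It belongs to $\mathcal M$ on the dense set $\{W_i\}$. It therefore does so for all real $W$ by continuity, and for complex $W$ by polarization.

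### D. Rapidly oscillating perturbations

As in Kapitza's averaging, products of fast oscillations generate new slow potentials. Fix $l\ge2$ and $f\in C_c^\infty(0,\pi)$, and let $W$ be
$$f(x)\big(e^{iMx}+e^{-i(l-1)Mx}\big)$$
minus its mean. That mean is smaller than any inverse power of $M$.

For every $N$ and $1\le p<l$ we claim, locally uniformly in $\mu$, that
$$
\epsilon_p=O(M^{-N}),\qquad u_p=\sum_{k=0}^pe^{i(p-kl)Mx}a_{p,k}+O(M^{-N}).\tag{5.5}
$$
The amplitudes $a_{p,k}$ are polynomials in $1/M$. Their coefficients are analytic in $\mu$, smooth in $(x,\theta)$, and supported where $x\in\operatorname{supp}f$. Their leading terms are
$$
a_{p,k}=M^{-2p}\big[\alpha_{p,k}(-bfc)^pu+O(1/M)\big],\qquad
\alpha_{p,k}=\frac{\alpha_{p-1,k}+\alpha_{p-1,k-1}}{(p-kl)^2}.\tag{5.6}
$$
Here $\alpha_{0,0}=1$, and $\alpha_{p,k}=0$ unless $0\le k\le p$. All $\alpha_{p,k}$ in that range are positive.

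The proof is by induction on $p$. Up to $O(M^{-N})$, the function $\Phi_p$ is a sum of smooth compactly supported amplitudes times $e^{ijMx}$, with $j=p-kl\neq0$. Integration by parts against $u(\bar\mu)$ gives $\epsilon_p=O(M^{-N})$. The identity
$$\hat K(e^{ijMx}a)=e^{ijMx}\big(j^2M^2-2ijM\partial_x+\hat K\big)a$$
and a finite Neumann expansion solve $\hat Ku_p=-\Phi_p$ up to $O(M^{-N})$, with leading term (5.6). The projection $P$ of this approximate solution is also $O(M^{-N})$, by integration by parts. Estimate (5.2) now gives (5.5).

At order $l$ a nonoscillating term appears. The functions $M^{2(l-1)}\Phi_l\in\mathcal M$ are locally bounded, and the Riemann–Lebesgue lemma gives
$$M^{2(l-1)}\Phi_l\rightharpoonup-(\alpha_{l-1,0}+\alpha_{l-1,1})(-bfc)^lu .$$
Therefore $f^lc^lu\in\mathcal M$ for every $l\ge2$ and every such $f$. Linear combinations and bounded almost-everywhere limits of the multipliers $f^lc^l$ give all continuous functions of $(x,\cos\theta)$. We conclude that
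$$gu\in\mathcal M\quad\text{for every continuous }g(x,\theta)\text{ that is even in }\theta.\tag{5.7}$$

### E. Contradiction with the high levels

Fix a real $\mu\in D$, and evaluate all functions there. By (5.2), (5.3) and (5.7),
$$gu=\chi_gu-\hat K\Psi_g,\qquad|\chi_g|+\|\Psi_g\|\le C\|g\|_\infty.\tag{5.8}$$

Since $\omega$ is irrational, there is a sequence $j\to\infty$ with $E_j+n_j\omega\to\epsilon(\mu)$. Put $y_j=\varphi_je^{in_j\theta}$, so that $y_j\rightharpoonup0$. By Lemma 1, the resolvents of $K(\mu)$ and $K_0$ differ by a compact operator. Hence
$$v_j=(E_j+n_j\omega-i)(K(\mu)-i)^{-1}y_j$$
satisfies $v_j-y_j\to0$ and $\hat Kv_j\to0$. Pairing (5.8) with $v_j$ shows that $\langle y_j,g_ju\rangle\to0$ for every uniformly bounded sequence of even continuous $g_j$.

Now take
$$g_j(x,\theta)=\overline{u(x,\theta)}\,y_j(x,\theta)+\overline{u(x,-\theta)}\,y_j(x,-\theta).$$
By (2.2) and the Riemann–Lebesgue lemma,
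$$
\langle y_j,g_ju\rangle=\int\varphi_j^2\Big[|u|^2+e^{-2in_j\theta}\,\overline{u(x,-\theta)}\,u(x,\theta)\Big]\frac{dx\,d\theta}{2\pi}\ \longrightarrow\ \frac{\|u\|^2}{\pi}>0 .
$$
This contradiction proves Theorem II. ∎

## VI. Adiabatic Turn On and Escape of the State

Conservation of quasienergy constrains the state itself. Suppose the first family in (5.1) has no regular branch. By (4.2), any weak limit point $\psi$ of $\psi_k^s(0)$ satisfies
$$F(\lambda,\theta)\psi=e^{-iE_kT}\psi.\tag{6.1}$$
Thus $\psi=0$ unless the unshifted energy $E_k$ is itself a quasienergy at the final amplitude. Varying one static parameter excludes this coincidence.

**Theorem III (Escape).** Fix an irrational $\omega$, a smooth $U$, a nonconstant smooth real function $Y$, and a nondegenerate Gaussian measure on $X$. Use the static potential $U+\gamma Y$ and the switching $\lambda e^{st}$. For almost every $(\gamma,V,\lambda)\in\mathbb R\times X\times\mathbb R$, and for all $k$ and $\theta$,
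$$
\psi_k^s(0)\rightharpoonup0,\qquad\langle\psi_k^s(0),(H_0+\gamma Y)\psi_k^s(0)\rangle\to\infty\qquad(s\to0).\tag{6.2}
$$

In particular, no sequence of rates tending to zero gives a norm limit, whatever phases are chosen. The quasienergy nevertheless remains $E_k(\gamma)$ in the sense of (4.3), where $E_k(\gamma)$ is the $k$th eigenvalue of $H_0+\gamma Y$.

*Proof.* We may assume that $Y$ has mean zero. The simple eigenvalue $E_k(\gamma)$ is real-analytic. It is nonconstant because, by the min–max principle, it tends to $-\infty$ as $\gamma\to+\infty$.

Fix $\lambda\ne0$ and apply Theorem II to the second family in (5.1). For almost every $V$, the function $E_k(\gamma)$ is not a regular branch. It is therefore an eigenvalue of $K_0+\gamma Y+\lambda Vc$ only for a null set of $\gamma$.

The set of triples at which this coincidence occurs is Borel. Indeed, requiring an eigenvector of norm at most one, with overlap at least $1/n$ with a given basis vector, defines a closed set by weak compactness. Fubini's theorem shows that the set of such triples is null.

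For each $\gamma$, Theorem II for the first family gives $\Delta_s\to0$ for almost every $V$. So for almost every $\gamma$, almost every $V$ and almost every $\lambda$, every weak limit point satisfies (6.1) and must vanish. The weight in each finite set of static eigenstates then tends to zero, and the energy diverges. ∎

## VII. Conclusion

For the driven box, quasienergy can change in an infinitely slow process only if a nonconstant analytic quasienergy branch exists. At every irrational frequency, such branches are absent for generic and for almost all drive profiles. This proves the conservation law proposed by HKK for those profiles and extends it to arbitrary ramps and initial states, in operator norm. For almost all parameters, it also replaces the mere absence of an adiabatic limit by complete escape to high energy.

The results have three limitations. They give no rate of convergence, and so do not conflict with the usefulness of finite bases at experimental switching rates. Theorem II does not decide a prescribed profile, such as the sinusoid used by HKK; for such a profile, Theorem I reduces the question exactly to the existence of a regular branch. Finally, Theorem III allows one static parameter to vary, whereas Theorems I and II hold for every smooth static potential.

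## Appendix: Analytic Eigenvalues Have Analytic Eigenspaces

We prove Lemma 3. Consider the pairs $(\mu,u)$ with $\mu$ real and $u$ a unit null vector of $\hat K(\mu)$. For two such pairs,
$$(\mu_1-\mu)\langle u_1,Au\rangle=(\epsilon(\mu_1)-\epsilon(\mu))\langle u_1,u\rangle .$$
If $(\mu,u)$ is a limit of pairs with $\mu_1\ne\mu$, then $u$ has slope $\epsilon'(\mu)$. By separability, the remaining pairs involve only countably many $\mu$. Discard these values and the zeros of $\epsilon'$, and call the other real values *ordinary*. At an ordinary value the kernel is finite-dimensional, by Lemma 1.

For some $m\ge1$, the set $\Sigma$ of ordinary values with kernel dimension $m$ is not null. Choose $\mu_0\in\Sigma$ such that every neighbourhood of it meets $\Sigma$ in a non-null set. Reversing $\mu$ if necessary, assume $\epsilon'(\mu_0)>0$.

Apply Lemma 2 at $(\mu_0,\epsilon(\mu_0))$ with $\kappa=\epsilon'(\mu_0)/2$. Then $P$ projects onto $\ker\hat K(\mu_0)$. On a small disc $D$ about $\mu_0$ we have $\operatorname{Im}\epsilon(\mu)/\operatorname{Im}\mu>\kappa$. Part (c) and its adjoint therefore give
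$$\|(Q\hat K(\mu)Q)^{-1}\|\le C/|\operatorname{Im}\mu|,$$
which implies the inequality in (3.5).

By (b), $P$ is injective on the kernel at each ordinary $x\in D$. For $x\in\Sigma\cap D$ it has an inverse $\Gamma(x)$ of norm at most $1/\beta$. For nonreal $\mu$, define on $\operatorname{Ran}P$
$$G(\mu)=P-(Q\hat KQ)^{-1}Q\hat KP .$$
Then $PG=1$, and $\hat KG$ takes values in $\operatorname{Ran}P$.

Let $\mu\to x\in\Sigma\cap D$ nontangentially. Since
$$Q\hat K(\mu)\big(G(\mu)-\Gamma(x)\big)=-Q\big(\hat K(\mu)-\hat K(x)\big)\Gamma(x),$$
the function $G(\mu)$ stays bounded. Consequently
$$\hat K(\mu)G(\mu)=\Gamma(x)^*\big(\hat K(\mu)-\hat K(x)\big)G(\mu)\to0 .$$
The Luzin–Privalov theorem [16] states that an analytic function with nontangential limit zero on a non-null boundary set vanishes identically. Thus $\hat KG=0$ in both half-discs.

Every vector in $\operatorname{Ran}G(\mu)$ is now almost null and has slope $\operatorname{Im}\epsilon/\operatorname{Im}\mu>\kappa$. By (b), $\|G\|\le1/\beta$ throughout both half-discs.

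At any real $x\in D$, the weak limit points of $G(x\pm iy)$ as $y\downarrow0$ map into $\ker\hat K(x)$ and satisfy $PG=1$. At ordinary $x$, injectivity of $P$ makes these limits unique, equal to each other, and onto the kernel. The two bounded analytic functions therefore have the same boundary values almost everywhere. By Morera's theorem they join to one analytic function $\Gamma$ on $D$, which has all the stated properties. ∎
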